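\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\,|\,}
\newcommand{\hits}[1]{\underset{#1}{\longleftrightarrow}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Note on extinction and survival in ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
In ballistic annihilation, the points of a Poisson process move at constant i.i.d.\ speeds
and disappear in pairs when they meet. We give short proofs of the two results of
Sidoravicius and Tournier on symmetric laws of speeds. Their extinction theorem on the
half-line follows from erasing finitely many particles and using parity. Survival of static
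particles in the 3-speed model, at density $p>1/3$, follows from a one-step inequality.
A refinement of this inequality gives the sharp range $p>1/4$ of Haslegrave, Sidoravicius
and Tournier, with no superadditivity and no continuity argument in~$p$.
}

\section{Introduction}

The model is quickly described. A particle is placed at each point of a Poisson process, on
$\R$ or on $\R_+$, and is given an independent speed with law $\mu$, of bounded support. It
keeps this speed until it meets another particle, and then both are removed. One asks which
particles can live forever.

This note gives new proofs of the two results obtained by Sidoravicius and
Tournier~\cite{ST17} for symmetric $\mu$. The first says that, on the half-line, a leftmost
particle with positive speed dies almost surely, and that infinitely many particles cross the
origin unless there is survival on the full line. In Section~\ref{sec:symmetric}, we deduce
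both statements from one lemma. The second says that, for
$\mu=\frac{1-p}2\delta_{-1}+p\delta_0+\frac{1-p}2\delta_1$ with $p>1/3$, static particles
survive on the full line with positive probability. In Section~\ref{sec:3speeds}, we prove
this by induction on the number of particles, and then sharpen the induction to cover every
$p>1/4$. These two sections are independent, and use no earlier result on the model.

Ballistic annihilation comes from the physics literature~\cite{EF,BRL}, where the threshold
$1/4$ was predicted~\cite{KRL,DRFP}. For general symmetric laws, the only earlier proof of
the half-line result that we know is that of~\cite{ST17}. It first shows, by a parity argument
inspired by~\cite{AN}, that in the absence of survivors every point is straddled by infinitely
many annihilating pairs (see~\cite{HPPS} for a similar fact about Poisson matchings). It then
contradicts this by two separate constructions, one of which inserts particles timed to
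intercept all those that cross the origin. A further argument is needed when there are
survivors. We keep from~\cite{ST17} the use of parity and of lines that no particle crosses.
Our simplification is to \emph{erase} the particles that cross such a line, which disturbs no
other particle. Parity then reduces to the fact that an odd number of trapped particles cannot
all die. That finitely many points may be erased is the deletion tolerance of the Poisson
process, used in a similar way for stable matchings in~\cite{HS}.

Survival for $p>1/3$ was proved in~\cite{ST17} by an exploration that is compared with a random
walk, and relies on the annihilation of moving particles. Dygert et al.~\cite{DKJRSZ} obtained
it independently from a recursive distributional inequality, and a comparison with a
Galton--Watson process was developed in~\cite{BGJ}. Our inequality~\eqref{eqn:third} has the
shape of the recursion in~\cite{DKJRSZ}. Their analysis of windows of dependence is replaced
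by a single stopping index, akin to those of~\cite{ST17}, which need not be finite.

The threshold $1/4$ was established by Haslegrave, Sidoravicius and Tournier~\cite{HST},
following~\cite{H18,ST18}. By decomposing according to the fate of the first particle, they
show that the probability $q$ that the origin is reached from the right is either $1$ or
$p^{-1/2}-1$. To exclude $q=1$ for $p>1/4$, they use a connectedness argument in $p$, based on
a superadditivity property and an exploration by blocks. Continuity arguments of this kind
recur in later work~\cite{JL,JORR}. They also point out a second route, through an exact
equation for the generating function of the index of the first visitor (see also~\cite{HT}).
We borrow their decomposition, together with the shifts of indices (mass transport) used
in~\cite{JL,JORR}. What we add is that the probabilities $q_n$ of a visit by one of the first
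$n$ particles satisfy the closed inequality
\[q_{n+1}\le\tfrac12(1+q_n)(1-p+pq_n^2).\]
Since $q_0=0$, this gives $q\le p^{-1/2}-1$ at once.

\section{Definitions and elementary properties}\label{sec:definitions}

Particle $k\in\Z$ starts from $x_k$ with speed $v_k$. Here $x_0=0$, the gaps $x_{k+1}-x_k$ are
exponential with mean 1, the speeds have a law $\mu$ supported in some interval $[-M,M]$, and
all these variables are independent. We write $\P_\mu$ for the law of the configuration
$\omega=(x_{k+1}-x_k,v_k)_{k\in\Z}$, and $\P_p$ when
$\mu=\frac{1-p}2\delta_{-1}+p\delta_0+\frac{1-p}2\delta_1$. Conditioning on $v_0=v$ means
replacing $v_0$ by $v$.

As $\omega$ is an i.i.d.\ sequence, the shift of indices $\sigma$ preserves $\P_\mu$ and is
mixing: for every event $A$, $\P_\mu(A\cap\sigma^{-k}A)\to\P_\mu(A)^2$ as $k\to\infty$. If
$\mu$ is symmetric, $\P_\mu$ is also invariant under the reflection
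$(x_k,v_k)_k\mapsto(-x_{-k},-v_{-k})_k$.

For $I\subset\R$, the \emph{system $I$} is the process started with only the particles whose
\emph{index} belongs to $I$. In this system, particle $k$ follows the line $x=x_k+v_kt$ until
it meets another living particle, its \emph{partner}, and both die. Its \emph{trajectory} is
the closed segment or half-line that it draws in space-time. This is almost surely well
defined. Indeed, no three of the lines are concurrent, and gaps larger than $2Mt$ split the
system, up to time $t$, into finite groups that cannot interact. We write $i\hits I j$ if $i$
and $j$ are partners in the system $I$, and $i\hits I\infty$ if $i$ survives in it.

Two properties are seen by following the collisions in chronological order in each finite
group.
\begin{itemize}
 \item[(E)] \emph{Erasing.} If one erases from a system a set of particles that contains the
 partners of its members, the other trajectories do not change.
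 \item[(J)] \emph{Joining.} Split $I$ into finitely many consecutive blocks, and run each block
 on its own. The system $I$ coincides with the superposition of these systems until the first
 time, if any, when particles from two different blocks meet. These two particles are then
 partners in $I$.
\end{itemize}

\section{Extinction for symmetric laws}\label{sec:symmetric}

\begin{proposition}\label{pro:symmetry}
Let $\mu$ be symmetric.
\begin{enumerate}[a)]
 \item For every $v>0$, $\P_\mu(0\hits{\R_+}\infty\s v_0=v)=0$.
 \item If $\P_\mu(0\hits\R\infty)=0$, then the origin is almost surely crossed by infinitely
 many particles of the system $\R_+$.
\end{enumerate}
\end{proposition}

Both parts come from the next lemma. For $v\ge0$, let $N_v$ be the number of trajectories of
the system $(0,\infty)$ that meet the line $x=vt$.

\begin{lemma}\label{lem:cones}
Let $\mu$ be symmetric and $v\ge0$. If $\P_\mu(N_v<\infty)>0$, then $v=0$ and
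$\P_\mu(0\hits\R\infty)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cones}]
Consider the cones $V_y=\{(x,t):t\ge0,\ |x-y|\le vt\}$. Let $C_k$ be the event that, for some
$y\in(x_k,x_{k+1})$, no trajectory of the system $\R$ meets $V_y$.

We first show that $\P_\mu(C_0)>0$. Let $F$ consist of particle $0$, the particles that meet
the line $x=vt$ in the system $(0,\infty)$, and those that meet the line $x=-vt$ in the system
$(-\infty,0)$. A particle of $(0,\infty)$ that meets the line $x=vt$ spends the rest of its life
in $\{x\le vt\}$, so its partner, if any, meets this line too. The same holds on the left.
By~(E), the systems $(0,\infty)\setminus F$ and $(-\infty,0)\setminus F$ stay strictly on
either side of $V_0$. By~(J), the system $\R\setminus F$ avoids $V_0$.

By symmetry and independence, $F$ is finite with probability $\P_\mu(N_v<\infty)^2>0$, so
$\P_\mu(F=F_0)>0$ for some deterministic finite set $F_0$. Let $\omega'$ be obtained from
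$\omega$ by erasing $F_0$ and renumbering, with index 1 for the first particle to the right of
the origin. Then $\omega'\in C_0$ with positive probability. The gaps and speeds of $\omega'$
are independent and distributed like those of $\omega$, except that finitely many gaps have a
gamma law instead of an exponential one. The law of $\omega'$ is thus absolutely continuous
with respect to $\P_\mu$, and $\P_\mu(C_0)>0$.

By mixing, $\P_\mu(C_0\cap C_k)>0$ for some \emph{odd} $k\ge1$. On this event, particles
$1,\ldots,k$ are enclosed between two cones $V_y$ and $V_z$ that no particle meets. They can
only annihilate each other, so one of them survives. Its position lies in $(y+vt,z-vt)$ at
every time $t$, which forces $v=0$. Finally, $\P_\mu(0\hits\R\infty)>0$ by shift invariance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:symmetry}]
For $v>0$, the lemma gives $N_v=\infty$ almost surely. By~(J), a particle added at $0$ with
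speed $v$ is therefore hit, which is a). Under the assumption of b), the lemma gives
$N_0=\infty$ almost surely. Hence infinitely many particles of the system $[1,\infty)$ cross
$x_1$, and b) follows by shifting the indices by one.
\end{proof}

\section{Survival with three speeds}\label{sec:3speeds}

We now work under $\P_p$. Particles with speed $-1$, $0$, $+1$ are called left-moving, static
and right-moving.

\begin{proposition}\label{pro:third}
If $p>\frac13$, then $\P_p(v_0=0,\ 0\hits\R\infty)>0$.
\end{proposition}

Since $x+t$ is non-decreasing along trajectories, no particle enters the region
$\{x+t\le x_j\}$ from outside. This gives a third property, whose mirror image also holds.
\begin{itemize}
 \item[(S)] \emph{Shielding.} The trajectory and the partner of a left-moving particle $j$ do
 not depend on the presence of particles with index larger than $j$.
\end{itemize}

Let $R_k$ be the index of the first particle to reach $x_k$ in the system $(k,\infty)$, with
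$R_k=\infty$ if there is none. Define $L_k\ge-\infty$ likewise from the system $(-\infty,k)$.
Thus $R_k$ is the surviving left-moving particle of $(k,\infty)$ with smallest index. By~(S),
$R_k\le m$ if and only if $x_k$ is reached in the system $(k,m]$, and $R_k$ is then the first
to reach it there too. Note that $R_k-k$ has the law of $R_0$ and, for $k\ge1$, is independent
of $(x_i,v_i)_{i\le k}$. We set
\[q_n=\P_p(R_0\le n),\qquad\text{so that}\qquad
0=q_0\le q_1\le\cdots\uparrow q=\P_p(R_0<\infty).\]
By~(J), a static particle at $0$ survives exactly when $L_0$ and $R_0$ are both infinite, hence
\begin{equation}\label{eqn:theta}
\P_p(v_0=0,\ 0\hits\R\infty)=p(1-q)^2.
\end{equation}
We thus need an upper bound on $q$. Let us say that a system \emph{vanishes} if it has no
survivor.

\begin{lemma}\label{lem:restart}
Suppose that $R_0=j$, with $2\le j<\infty$. Then $j$ is the only survivor of $[1,j]$, and
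$[1,j-1]$ vanishes. Moreover, if $1\le k<j$ and $[1,k]$ vanishes, then $R_k\le j$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:restart}]
In $[1,j]$, particle $j$ survives and no other left-moving particle does. A static or
right-moving survivor would be hit by $j$. So $j$ is the only survivor, and $[1,j-1]$ vanishes
by~(E).

Two partners meet between their starting points, so a vanishing system $[1,k]$ stays within
$[x_1,x_k]$. If $R_k>j$, the system $(k,j]$ stays strictly to the right of $x_k$. By~(J), no
particle of $[1,j]$ would then reach $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:third}]
Let $T\le\infty$ be the least $k\ge1$ such that $[1,k]$ vanishes. If $v_1\ne-1$ and
$R_0\le n+1$, then Lemma~\ref{lem:restart} gives $T\le n$ and $R_T-T\le n$. The event
$\{v_1\ne-1,\,T=k\}$ only involves particles $1,\ldots,k$, so it is independent of $R_k$.
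Summing over $k$,
\[q_{n+1}\le\frac{1-p}2+q_n\,\P_p(v_1\ne-1,\ T\le n).\]
If $v_1=0$ and $T\le n$, then particle 1 is hit in $[1,T]$, so $R_1\le n$ by~(J). This has
probability at most $pq_n$. Bounding the case $v_1=+1$ by its probability $\frac{1-p}2$, we get
\begin{equation}\label{eqn:third}
q_{n+1}\le\frac{1-p}2+\frac{1-p}2\,q_n+p\,q_n^2.
\end{equation}
The right-hand side is an increasing function of $q_n\ge0$ that fixes $\frac{1-p}{2p}$. As
$q_0=0$, induction gives $q\le\frac{1-p}{2p}$. This is less than 1 when $p>\frac13$, and we
conclude by~\eqref{eqn:theta}.
\end{proof}

This completes the proofs of the two results of~\cite{ST17}. Restarting at the partner of
particle~1, instead of at $T$, gives the following stronger bound, first obtained in~\cite{HST}.

\begin{proposition}\label{pro:quarter}
If $p>\frac14$, then $\P_p(v_0=0,\ 0\hits\R\infty)\ge(2\sqrt p-1)^2>0$.
\end{proposition}

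\begin{proof}
Let $c$ be the probability that, in the system $\R$, a given particle is right-moving and has a
left-moving partner. The probability that it is right-moving and has a static partner is
\[\sum_{k\ge1}\P_p(v_k=0,\ 0\hits\R k)=\sum_{k\ge1}\P_p(v_0=0,\ -k\hits\R0)
=\frac{p-p(1-q)^2}2,\]
by shift invariance, then reflection and~\eqref{eqn:theta}. Since $q_n\le q$, it follows that,
for all $n$,
\begin{equation}\label{eqn:c}
c\le\frac{1-p}2-\frac{p-p(1-q_n)^2}2=\frac{1-p}2-pq_n+\frac p2q_n^2.
\end{equation}

Suppose that $v_1\ne-1$ and $R_0=j\le n+1$. By Lemma~\ref{lem:restart}, particle 1 has a partner
$k<j$ in the system $[1,j]$. The particles between 1 and $k$ are trapped, and annihilate each
other. By~(E), $[1,k]$ vanishes and $1\hits{[1,k]}k$. The lemma then gives $R_k\le j\le k+n$.
There are three possible values of $(v_1,v_k)$.
\begin{itemize}
 \item $(0,-1)$. Then $R_1=k$ by~(J). By independence, this case has probability at most
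 $\sum_{k\le n}\P_p(v_1=0,\,R_1=k)\,q_n\le pq_n^2$.
 \item $(+1,-1)$. For such speeds, (S) and its mirror image show that $1\hits{[1,k]}k$ is
 equivalent to $1\hits\R k$. By independence, this case has probability at most
 \[\sum_{k\ge2}\P_p(v_1=+1,\ v_k=-1,\ 1\hits{[1,k]}k)\,q_n=c\,q_n.\]
 \item $(+1,0)$. By~(J), applied to the blocks $[1,k)$, $\{k\}$, $(k,j]$, particle 1 is the first
 to reach $x_k$ from either side. Hence $L_k=1$ and $x_k-x_{L_k}<x_{R_k}-x_k$. Shifting the
 indices by $k$ turns $L_k=1$ into $L_0=1-k$, and these events are disjoint as $k$ varies. So
 this case has probability at most
 \[\P_p(v_0=0,\ L_0\ge-n,\ R_0\le n,\ |x_{L_0}|<x_{R_0})\le\tfrac12\,pq_n^2,\]
 the factor $\frac12$ coming from reflection.
\end{itemize}
Adding the case $v_1=-1$ and using~\eqref{eqn:c}, we obtain
\begin{equation}\label{eqn:quarter}
q_{n+1}\le\frac{1-p}2+c\,q_n+\frac32\,pq_n^2\le\frac{1+q_n}2\,(1-p+pq_n^2).
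\end{equation}
The right-hand side is an increasing function of $q_n\ge0$ that fixes $p^{-1/2}-1$. By
induction, $q\le p^{-1/2}-1<1$, and~\eqref{eqn:theta} gives the result.
\end{proof}

\subsection*{Remarks}
\begin{itemize}
 \item Proposition~\ref{pro:quarter} cannot be improved: by~\cite[Theorem 1]{HST},
 $q=p^{-1/2}-1$ for $p>1/4$ and $q=1$ for $p\le1/4$. We have neither used nor reproved these
 matching lower bounds on $q$.
 \item The right-hand side of~\eqref{eqn:quarter} is the generating function of $B+2B'$,
 evaluated at $q_n$, where $B$ and $B'$ are independent Bernoulli variables with parameters
 $\frac12$ and $p$. So $q$ is at most the extinction probability of a Galton--Watson process
 with mean offspring $\frac12+2p$, which is supercritical exactly when $p>1/4$.
 \item The proof of~\eqref{eqn:third} does not use symmetry. For
 $\mu=a\delta_{-1}+p\delta_0+b\delta_1$, it gives $q_{n+1}\le a+bq_n+pq_n^2$. Hence
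 $\P_\mu(0\hits{\R_+}\infty\s v_0=0)\ge1-a/p$ when $p>a$, a quantitative form of one of the
 closing remarks of~\cite{ST17}.
\end{itemize}

\end{document}
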